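# Communication for Omniscience with Optimal Dependence on the Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** In communication for omniscience (CO), $n$ users observe the components of a discrete source and broadcast until all of them know the whole source. The parametric algorithm of Ding, Sadeghi and Rakotoarivelo finds the minimum sum-rate $R$ in time $O(n\cdot\mathrm{SFM}(n))$, where $\mathrm{SFM}(n)$ is the cost of submodular function minimization. We show that the dependence on $n$ can be made linear. In the non-asymptotic model, $R$ and an optimal integral rate vector can be found deterministically in time $O(nR+R\cdot\mathrm{SFM}(R))$, and by a randomized algorithm with $O(nR+R^{2+\varepsilon})$ entropy evaluations. We also prove that $\Omega(n\min\{R,n\})$ evaluations are necessary. The complexity is therefore $\Theta(nR)$ for $R\le n^{1-\varepsilon}$. Corresponding tight bounds hold in the asymptotic model for integer-valued entropies. For an arbitrary real-valued source, a number of evaluations nearly linear in $n$ gives an achievable rate vector within a factor $1+\delta$ of the optimum.

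## I. Introduction

A set $V$ of $n$ users observes a multiple random source, one component per user. The users may broadcast over a noiseless channel, and each wants to recover the entire source. Csiszár and Narayan [2] introduced this problem and showed that its minimum sum-rate determines the secret key capacity. Its non-asymptotic version, with integral rates and a finite linear source, includes coded cooperative data exchange [3], [4].

The algorithms in [3]–[5] use the Dilworth truncation of the entropy function and solve about $n^2$ submodular function minimization (SFM) problems. Ding, Sadeghi and Rakotoarivelo [1] reduced the cost to $O(n\cdot\mathrm{SFM}(n))$. Their parametric (PAR) algorithm computes the principal sequence of partitions (PSP) [6], and Kolmogorov [9] had given a related algorithm for graphs.

Both SFM and the graph case have advanced since then. Ene and Nguyen [8] solve SFM in strongly polynomial time with $O(n^2\log n)$ evaluations. Even so, the $n$ minimizations of a single Dilworth truncation cost about $n^3$ evaluations. For graphs, Cen et al. [10] compute the PSP with nearly $n$ maximum flows. Chandrasekaran and Sagar [12], building on [11], compute it in almost-linear time. These graph algorithms use the edges explicitly and do not apply to a general source.

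### A. Contributions

We determine how the cost of the minimum sum-rate problem depends on the number of users.

- For integer-valued entropies, we reduce the system to a small *kernel* of users. This gives the two upper bounds in the abstract, and analogous bounds for the asymptotic model (Theorem III.5).
- We prove a matching lower bound for randomized algorithms, which already holds for finite linear sources (Theorem IV.1).
- For real-valued entropies, we give a $(1+\delta)$-approximation with $n\delta^{-5}\log^{O(1)}(n/\delta)$ evaluations (Theorem V.2).

The longest proof is for a tool. To reach $R\le n^{1-\varepsilon}$, we compute the PSP of a kernel of $m$ users with about $m^{2+\varepsilon}$ evaluations (Theorem III.3).

The results have two limits. For $R>n^{1-\varepsilon}$, the bounds differ by a factor $n^{O(\varepsilon)}\log^{O(1)}R$. For real-valued entropies, the result is only approximate, and we do not determine the best dependence on $\delta$.

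Several ideas are borrowed. The random kernel follows the sampling methods of Clarkson [13] and Karger [14]. The appendices adapt shrink-wrapping [15], ball growing [16] and precision sampling [17]. The lower bound is modeled on learning a partition from comparisons [18]. Section V uses stochastic subgradients for SFM, as in [19].

### B. Organization

Section II describes the model. Section III gives the kernel algorithms, Section IV the lower bound, and Section V the approximation. The appendices prove Theorem III.3.

## II. System Model

User $i\in V$ observes $\mathsf Z_i$, and $H(X)$ is the entropy of $(\mathsf Z_i:i\in X)$. The function $H$ is nondecreasing and submodular. We access it only through evaluations of $H(X)$. For a vector $r$, we write $r(X)=\sum_{i\in X}r_i$.

### A. Minimum Sum-rate Problem

A rate vector $r$ is *achievable* if
$$r(V\setminus Z)\ge H(V)-H(Z)\qquad\text{for all nonempty }Z\subseteq V. \tag{1}$$
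The minimum of $r(V)$ is $R_{\rm ACO}$ in the asymptotic model. In the non-asymptotic model, $H$ and $r$ are integral, and the minimum is $R_{\rm NCO}=\lceil R_{\rm ACO}\rceil$ [5].

The *cut-set bound*
$$a=H(V)-\min_{i\in V}H(\{i\})$$
takes $n+1$ evaluations. It satisfies
$$a\le R_{\rm ACO}\le 2a. \tag{2}$$
The left side follows from (1). For the right side, order the users, give rate $a$ to the first, and give every other user its entropy conditioned on its predecessors. We assume $a>0$, as otherwise $r=0$ is optimal.

### B. Existing Results

For nonempty $X$, let $f_\alpha(X)=\alpha-H(V)+H(X)$. This function is *intersecting submodular*: the submodular inequality holds for sets that meet. Its Dilworth truncation is
$$\hat f_\alpha(X)=\min_{\mathcal P\text{ a partition of }X}\ \sum_{C\in\mathcal P}f_\alpha(C),\qquad \hat f_\alpha(\emptyset)=0 .$$
We use the following facts from [5], [7].

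- The function $\hat f_\alpha$ is submodular, and $\hat f_\alpha(V)=\alpha$ if and only if $\alpha\ge R_{\rm ACO}$.
- The increments of $\hat f_\alpha$ along any ordering of a set $K$ form a *greedy vector* $r$. It satisfies $r(K)=\hat f_\alpha(K)$ and $r(X)\le f_\alpha(X)$ for all nonempty $X\subseteq K$.
- For $K=V$ and $\alpha\ge R_{\rm ACO}$, the greedy vector is achievable. Ordering the users by increasing weight minimizes the weighted sum-rate among achievable vectors of sum $\alpha$.

For $\alpha\ge a$, the function $f_\alpha$ is nonnegative and nondecreasing. Hence $\hat f_\alpha$ is nondecreasing and at most $\alpha$.

Call $C$ *solid* at $\alpha$ if $\hat f_\alpha(C)=f_\alpha(C)$. A solid set remains solid as $\alpha$ increases. The next lemma is standard [6], [20] and uses only intersecting submodularity.

**Lemma II.1.** *The maximal solid subsets of $X$ form the coarsest optimal partition $\mathcal P_\alpha(X)$.*

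*Proof.* The blocks of an optimal partition are solid. If a solid set $C\subseteq X$ meets exactly the blocks $B_1,\dots,B_j$, then
$$f_\alpha\Big(\bigcup_i B_i\Big)\le f_\alpha(C)+\sum_i\big(f_\alpha(B_i)-f_\alpha(B_i\cap C)\big)\le\sum_i f_\alpha(B_i).$$
Merging these blocks therefore preserves optimality. ∎

Thus blocks only grow when $\alpha$ or $X$ grows. The partitions $\mathcal P_\alpha(X)$ and the values of $\alpha$ at which they change form the PSP of $X$. One SFM over the blocks updates $\mathcal P_\alpha(X)$ to $\mathcal P_\alpha(X+v)$, since only the block containing $v$ is new.

As in [1], $\mathrm{SFM}(m)$ is the polynomial cost of an SFM algorithm that has a parametric version of the same cost. PAR then finds the PSP of $m$ users in time $O(m\cdot\mathrm{SFM}(m))$.

When counting evaluations, we use the deterministic algorithm of [8, Theorem 1 and the preceding discussion]. It minimizes a submodular function on $m$ elements in polynomial time with $O(m^2\log m)$ evaluations. For rational values, subtracting a sufficiently small multiple of the cardinality makes it return the largest minimizer.

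## III. Kernel Approach

In this section $H$ is integer-valued, and $\alpha\ge a$ is an integer unless stated otherwise.

### A. Observations

Call a user $v$ *positive* if $f_\alpha(\{v\})>0$. Every user is positive when $\alpha>a$. A set $K$ *spans* $v$ if $H(C+v)=H(C)$ for some $C\in\mathcal P_\alpha(K)$.

**Lemma III.1.** *Let $K$ be a set of positive users, and let $v\notin K$ be positive. Then $K$ spans $v$ if and only if $\hat f_\alpha(K+v)=\hat f_\alpha(K)$. Given $\mathcal P_\alpha(K)$ and the entropies of its blocks, this can be tested with at most $\alpha$ evaluations.*

*Proof.* If $K$ spans $v$, then $v$ can join a block at no cost.

Conversely, suppose the two values agree, and take an optimal partition of $K+v$. Since $v$ is positive, its block is $D+v$ with $D\ne\emptyset$. Deleting $v$ cannot lower the value, so $D$ is solid and $H(D+v)=H(D)$. The block of $\mathcal P_\alpha(K)$ containing $D$ then spans $v$ by submodularity.

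Finally, every block contributes at least $1$ to $\hat f_\alpha(K)\le\alpha$. So there are at most $\alpha$ blocks. ∎

Call a set $K$ of positive users a *kernel at $\alpha$* if either $\hat f_\alpha(K)=\alpha$, or every other positive user is spanned by some subset of $K$.

**Lemma III.2.** *Let $K$ be a kernel at $\alpha$. Then $\hat f_{\alpha'}(K)=\hat f_{\alpha'}(V)$ for $\alpha'=\alpha$ and, if $\alpha>a$, for every real $\alpha'\ge\alpha$. If this common value is $\alpha'$, then any greedy vector on $K$, extended by zeros, is achievable and has sum $\alpha'$.*

*Proof.* If $\hat f_\alpha(K)=\alpha$, then $H(K)=H(V)$ and $K$ is solid. Both values then equal $\alpha'$.

Otherwise, each omitted positive user is determined by a solid subset of $K$. That subset lies in a block of $\mathcal P_{\alpha'}(K)$, and all these users can join such blocks simultaneously at no cost. When $\alpha'=\alpha=a$, the nonpositive users can be added as singletons of value zero. Hence $\hat f_{\alpha'}(V)\le\hat f_{\alpha'}(K)$, and monotonicity gives equality.

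The extended greedy vector satisfies $r(Z)=r(Z\cap K)\le f_{\alpha'}(Z)$ for every nonempty $Z$. When $r(V)=\alpha'$, this is (1). ∎

### B. Kernel Algorithms

**Algorithm 1 (deterministic).** Start with $K=\emptyset$ and scan the positive users. If the current user is not spanned by $K$, add it and update $\mathcal P_\alpha(K)$. Stop early if $\hat f_\alpha(K)=\alpha$.

Each addition raises $\hat f_\alpha(K)$ by at least $1$. The algorithm therefore returns a kernel of at most $\alpha$ users in time $O(n\alpha+\alpha\cdot\mathrm{SFM}(\alpha))$.

*Example.* The five-user source of [1] has $H(V)=10$ and $a=6$. Scan in the order $4,5,2,3,1$.

- At $\alpha=6$, the kernel is $\{4,1\}$, with value $5<6$.
- At $\alpha=7$, user 4 contributes $5$ and spans user 5. Users 2 and 3 contribute $1$ each, and the scan stops.

Thus $R_{\rm NCO}=7$, with rate vector $(0,1,1,5,0)$.

The second term in the cost of Algorithm 1 is too large when $\alpha$ is well above $\sqrt n$. The following theorem, proved in the appendices, removes this obstacle.

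**Theorem III.3.** *Fix $\varepsilon>0$. Let $g$ be an integer-valued intersecting submodular function on $m\le n$ elements, with $|g|\le M$ and $M\ge1$. A randomized polynomial-time algorithm computes the PSP of $g+\alpha$ using $m^{2+\varepsilon}\log^{O(1)}(nM)$ evaluations. The same bound suffices for a greedy vector at any given $\alpha$. The error probability is at most $n^{-c}$, for any prescribed constant $c$.*

We apply it to $g(X)=H(X)-H(V)$, for which $M=a$.

**Algorithm 2 (randomized).** Let $K=\emptyset$, and let $W$ be the set of positive users. Repeat the following until $W=\emptyset$ or $\hat f_\alpha(K)=\alpha$.

1. Move $\min\{2\alpha,|W|\}$ uniformly random users from $W$ to $K$.
2. Compute $\mathcal P_\alpha(K)$ by Theorem III.3.
3. Delete from $W$ all users spanned by $K$.

**Lemma III.4.** *For every fixed $\varepsilon>0$, Algorithm 2 returns a kernel with probability $1-n^{-c}$, using an expected $O(n\alpha+\alpha^{2+\varepsilon})$ evaluations.*

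*Proof.* Imagine adding all of $W$ to $K$ in random order. By submodularity and symmetry, the probability that the $i$th addition raises $\hat f_\alpha$ is nonincreasing in $i$. These probabilities sum to at most $\alpha$. Hence the one with $i=2\alpha+1$ is below $1/2$.

By Lemma III.1, each iteration at least halves $|W|$ in expectation. Step 3 thus costs an expected $O(n\alpha)$ in total. With high probability there are $O(\log n)$ iterations. We abort any run that has more iterations, or that produces more than $\alpha$ blocks.

So $|K|=O(\alpha\log n)$, and Step 2 costs $\alpha^{2+\varepsilon/2}\log^{O(1)}(n\alpha)$ in total. We may assume $\varepsilon\le1$. This cost is then $O(n\alpha)$ when $\alpha\le n^{1/3}$, and $O(\alpha^{2+\varepsilon})$ otherwise. ∎

### C. Complexity

Let $\gamma=\min\{1,R_{\rm ACO}-a\}$ if $R_{\rm ACO}>a$, and $\gamma=1$ otherwise. Define
$$\kappa=a\ \text{ in the non-asymptotic model},\qquad \kappa=a/\gamma\ \text{ in the asymptotic model}.$$
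By (2), $\kappa$ is within a factor $2$ of the minimum sum-rate. The only exception is the asymptotic model with $a<R_{\rm ACO}<a+1$.

**Theorem III.5.** *Let $H$ be integer-valued. In either model, the minimum sum-rate and an optimal rate vector can be found, without prior knowledge of $\kappa$,*

*(a) deterministically in time $O(n\kappa+\kappa\cdot\mathrm{SFM}(\kappa))$;*

*(b) for every fixed $\varepsilon>0$, in polynomial time, with error probability at most $1/n$ and an expected $O(n\kappa+\kappa^{2+\varepsilon})$ evaluations.*

*Proof.* For (a), use Algorithm 1 and PAR. For (b), use Algorithm 2 and Theorem III.3.

First compute a kernel at $a$. If its value is $a$, Lemma III.2 solves both problems. Otherwise $R_{\rm ACO}>a$.

In the non-asymptotic model, compute a kernel $K$ at $a+1$ and its PSP. By Lemma III.2, $R_{\rm NCO}$ is the least integer $\alpha'\ge a+1$ with $\hat f_{\alpha'}(K)=\alpha'$. A greedy vector on $K$ at this value is integral and optimal.

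In the asymptotic model, try $d=1,2,4,\dots$. For each $d$, compute a kernel $K$ for the function $dH$ at the integer $da+1$. Its value tells us whether $R_{\rm ACO}>a+1/d$. We stop at the first $d$ for which this holds, so $d\le2/\gamma$. Lemma III.2 now applies for all $\alpha'\ge a+1/d$. The PSP of $K$ gives $R_{\rm ACO}$, and a greedy vector on $K$ gives optimal rates. The costs over $d$ form a geometric series. ∎

Running Algorithm 1 once more, at $\alpha=R_{\rm NCO}$ and in order of increasing weight, produces the greedy vector of that ordering. So bound (a) also holds for the weighted non-asymptotic problem of [1].

For any $\kappa$, one may instead apply Theorem III.3 to all of $V$. This costs $n^{2+\varepsilon}\log^{O(1)}(2a)$ evaluations.

## IV. Lower Bound

**Theorem IV.1.** *Let $4\le q\le n/2$. In either model, suppose an algorithm finds the minimum sum-rate with probability at least $2/3$ for every finite linear source with $\kappa\le q$. Then it makes at least $q(n-q)/36$ evaluations in expectation on some such source.*

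*Proof.* Let $\mathbb F$ be a field with more than $q$ elements, and let $\mathsf X,\mathsf Y$ be independent and uniform in $\mathbb F^a$. Give user $i$ a color $c_i\in\mathbb F$ and the observation $\mathsf X+c_i\mathsf Y$. Measured in field symbols, a nonempty set of users has entropy $a$ if it is monochromatic, and $2a$ otherwise.

If $j\ge2$ colors occur, then $R_{\rm ACO}=aj/(j-1)$. Summing (1) over the color classes gives the lower bound. It is attained when one user of each color has rate $a/(j-1)$.

Take $a=q$. Then $R_{\rm NCO}$ is $q+2$ for $j=q$ and $q+1$ for $j=q+1$. In both cases $\kappa=q$, so the algorithm must distinguish them.

Give $q$ fixed users the $q$ different colors, and color all other users independently and uniformly with these colors. Answer a query by comparing its first user with the others in turn, stopping at the first difference. We *expose* the color of a user if it is fixed, takes part in an equal comparison, or takes part in $q/2$ unequal comparisons. Comparisons between exposed users are not counted.

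Condition on the history and on all colors except that of one unexposed user. Its color is uniform on more than $q/2$ values. So each counted comparison is equal with probability at most $2/q$.

Let $Q$ be the expected number of queries and $E$ the expected number of counted equal comparisons. Each query has at most one unequal comparison. Hence $E\le(2/q)(E+Q)$, which gives $E\le4Q/q$. The expected number of exposed nonfixed users is at most $2E+4Q/q\le12Q/q$.

Now give a uniformly random nonfixed user a new color. If that user was never exposed, no answer changes. The two runs therefore differ with probability at most $12Q/(q(n-q))$, and this must be at least $1/3$. ∎

Thus the evaluation complexity is $\Theta(n\kappa)$ for $4\le\kappa\le n^{1-\varepsilon}$.

The same proof applies with any $1\le a<q$. The two values of $R_{\rm ACO}$ still differ, and $a/\gamma$ is $q-1$ or $q$. So the factor $1/\gamma$ is also necessary. In particular, for sources of total entropy $2$, the non-asymptotic problem takes $O(n)$ evaluations, while the asymptotic problem takes $\Omega(n^2)$.

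## V. Real-valued Sources

Now let $H$ be arbitrary, and scale it so that $a=1$. Let $0<\delta<1$ and $L=\log(2n/\delta)$. The *violation* of a nonempty set $Z$ is $H(V)-H(Z)-r(V\setminus Z)$.

**Lemma V.1.** *Let $t\in V$ and $r\ge0$ with $r(V)\le3$. With $O(nL^2/\delta^2)$ evaluations, one can find with high probability a set $Z\ni t$ and a vector $r^t\ge r$ with two properties. The vector $r^t$ satisfies (1) for all sets containing $t$. Moreover, $r^t(V)-r(V)$ is at most $3\delta$ plus the violation of $Z$ under $r$.*

*Proof.* Work on the coordinates $V-t$. For $y\in[0,1]^{V-t}$, order the users by decreasing $y$, with $t$ first. Let $b(y)$ be the vector of entropies conditioned on predecessors. The convex function $\varphi(y)=\langle r-b(y),\mathbf 1-y\rangle$ is the Lovász extension of the negative violation. It has subgradient $b(y)-r$.

The vector $b(y)$ is nonnegative and has sum at most $1$. Binary search on its prefix sums gives an unbiased estimate with one nonzero entry, using $O(\log n)$ evaluations.

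Run projected subgradient descent with these estimates for $I=\Theta(nL/\delta^2)$ steps. Let $\bar y$, $\bar b$ and $\tilde b$ be the averages of the iterates, the true vectors and the estimates. The regret against every point of the cube is $O(\sqrt{nI})$. Azuma's inequality and convexity then give
$$\varphi(\bar y)\le\min_y\langle r-\tilde b,\mathbf 1-y\rangle+\delta=-\|(\tilde b-r)^+\|_1+\delta .$$
The best level set of $\bar y$, together with $t$, is a set $Z$ of violation at least $\|(\tilde b-r)^+\|_1-\delta$.

The multiplicative Chernoff bound for martingales gives $\bar b_v\le(1+\delta)\tilde b_v+\delta/n$ for all $v$. Every $b(y)$, and hence $\bar b$, satisfies (1) for the sets containing $t$. So $r^t_v=\max\{r_v,(1+\delta)\tilde b_v+\delta/n\}$ for $v\ne t$, with $r^t_t=r_t$, has both properties. ∎

**Theorem V.2.** *For every source, $n\delta^{-5}L^{O(1)}$ evaluations suffice to find, with high probability, an achievable rate vector of sum at most $(1+\delta)R_{\rm ACO}$.*

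*Proof.* Fix $\alpha\in[1,3]$, and start with the uniform vector $r$ of sum $\alpha$. Sample $O(L/\delta)$ users with probabilities $r/\alpha$, and apply Lemma V.1 to each.

Suppose a set $Z$ of violation greater than $\delta$ is found. Multiply the rates outside $Z$ by $e^{\delta/\alpha}$, rescale to sum $\alpha$, and repeat. If an achievable $r^*$ of sum $\alpha$ exists, then $r^*(V\setminus Z)>r(V\setminus Z)+\delta$. By Hoeffding's lemma, the update lowers the relative entropy $D(r^*/\alpha\,\|\,r/\alpha)$ by at least $7\delta^2/(8\alpha^2)$. We may therefore declare $\alpha<R_{\rm ACO}$ after $11\delta^{-2}\ln n$ updates.

Suppose instead that no such set is found, and consider a set $Z$ of maximum violation.

- If $r(Z)<\delta$, its violation is at most $1-\alpha+\delta\le\delta$.
- Otherwise it contains a sampled user with high probability, and Lemma V.1 bounds its violation by $4\delta$.

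For any sampled $t$, adding $4\delta$ to coordinate $t$ of $r^t$ now gives an achievable vector of sum at most $\alpha+8\delta$.

Binary search over $\alpha$ on a grid of spacing $\delta$ yields sum at most $R_{\rm ACO}+9\delta$. Since $R_{\rm ACO}\ge1$, rescaling $\delta$ finishes the proof. ∎

## VI. Conclusion

For integer-valued entropies, the minimum sum-rate problem takes $\Theta(n\kappa)$ evaluations whenever $4\le\kappa\le n^{1-\varepsilon}$. The bounds for the asymptotic model also apply to the secret key capacity $H(V)-R_{\rm ACO}$. We have not proved the natural final statement, that $O(n\min\{\kappa,n\})$ evaluations suffice for every $\kappa$.

## Appendix A: Proof of Theorem III.3

Let $L$ be a sufficiently large multiple of $\log(2nM)$. We write $x\lesssim y$ for $x\le L^{O(1)}y$, where the exponent depends only on $\varepsilon$. "With high probability" means failure probability $2^{-\Omega(L)}$, which permits union bounds over all calls. A run that exceeds its stated cost is aborted.

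Call $h$ *normalized* if it is intersecting submodular, nonnegative on nonempty sets, and zero on singletons. Such a function satisfies
$$h(X\cup Y)\le h(X)+h(Y)\qquad\text{whenever }X\cap Y\neq\emptyset. \tag{3}$$
A nonempty set $S$ is *$w$-strong* if $h(S)-h(X)\le w(S\setminus X)$ for all nonempty $X\subseteq S$.

**Lemma A.1 (Cover).** *Let $h$ be normalized on $U$, with $h(X)\le M_0|X|$. We are given weights $\omega\ge1$ of total $N$, numbers $k\ge1$, $\sigma>0$ and $1\le\Lambda\lesssim1$, and a set $T$ of roots, each of weight at least $k$. Suppose $\log_2(N(2+M_0/\sigma))\le L/4$.*

*Call $S$ a target if it is $\sigma\omega$-strong, meets $T$, and has $\omega(S)\le\Lambda k$. With $\lesssim N^{2+\varepsilon}$ evaluations, one can compute disjoint sets of total $h$-value $\lesssim\sigma N$, such that any fixed target lies in one of them with high probability.*

Appendix B proves this lemma. We first deduce the theorem from it.

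### A. Locating the Next Blocks

All breakpoints of the PSP lie in $[-3M,3M]$ and are rationals with denominator at most $m$. We sweep $\alpha$ upward from $-3M-1$.

Suppose $\mathcal P_\alpha$ is known, and regard its blocks as the elements of a ground set $U$. Put
$$h(X)=g\Big(\bigcup X\Big)+\alpha-\sum_{C\in X}(g(C)+\alpha).$$
This function is normalized, with $M_0=O(M)$ by (3). At $\alpha+\mu$, the partition objective is $\sum_C(h(C)+\mu)$ plus a constant. Two facts follow.

- **(F1)** Each block $S$ of $\mathcal P_{\alpha+\mu}$ is $\mu\mathbf 1$-strong. To see this, compare $\{S\}$ with $X$ together with the singletons of $S\setminus X$.
- **(F2)** At most $1+h(Z)/\mu$ blocks of $\mathcal P_{\alpha+\mu}$ meet a set $Z$. Otherwise, by (3), merging them would lower the objective.

Fix $\mu$, a parameter $p\lesssim1$ to be chosen below, and a power of two $k$. We locate the blocks $S$ with $k/2<|S|\le k$.

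To process a set $U'$ with at least $k/2$ elements, make each element a root with probability $\min\{1,L/k\}$. Apply Cover with $\omega=1+k\mathbf 1_T$ and $\sigma=\mu$. With high probability, every such block inside $U'$ is a target, and $N\lesssim|U'|$. So the output has total value at most $B\mu|U'|/2$, for some $B\lesssim1$ independent of $p$.

Start with $U'=U$. Keep an output set if it has at most $m/p$ elements or more than $|U'|/2$ elements. Process the others again. There are $O(\log m)$ levels, so this costs $\lesssim m^{2+\varepsilon}$.

For each $k$, the kept sets are disjoint and contain the required blocks. Each kept set $Z$ is either *small*, meaning $|Z|\le m/p$, or *large*, in which case $h(Z)\le B\mu|Z|$.

### B. The Sweep

Let $\mu_0=1/(2Bm^3)$. In one step, try the values $\mu=2^i\mu_0$ in decreasing order, starting from the least one that is at least $6M+2$. Stop at the first value that produces no large set for any $k$, or at $\mu_0$.

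Compute the PSP of every small set recursively. A large set $Z$ can remain only when $\mu=\mu_0$. By (F2), applied inside $Z$, all its breakpoints then lie in an interval of length $h(Z)<1/m^2$. So it has just one breakpoint, and its PSP is immediate.

For each $\alpha'\in[\alpha,\alpha+\mu]$, merge the overlapping blocks from these restricted PSPs. This gives $\mathcal P_{\alpha'}$ by Lemma II.1. Indeed, every restricted block is solid, and every nonsingleton block of $\mathcal P_{\alpha'}$ lies in a kept set. Then advance $\alpha$ by $\mu$.

We count the steps, assuming $m\ge4p$. Smaller instances are solved directly with $\lesssim1$ evaluations.

In every step but the last, the value $2\mu$ produced a large set. By (F2), the number of blocks drops by at least $m/(2p)$ between $\alpha$ and $\alpha+8B\mu$. Define the $j$th *milestone* as the first parameter value at which there are at most $m-jm/(2p)$ blocks. Each step covers at least a $1/(8B)$ fraction of the distance to the next milestone, and has length at least $\mu_0$. Hence there are $O(BL)$ steps per milestone, and $O(pBL)$ steps in all.

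The sizes $m_i$ of all recursive calls therefore satisfy
$$\sum_i m_i^{2+\varepsilon}\le O(pBL^2)\cdot m\,(m/p)^{1+\varepsilon}=O(BL^2p^{-\varepsilon})\,m^{2+\varepsilon}.$$
Choose $p\lesssim1$ so that this is at most $m^{2+\varepsilon}/2$. The total cost is then $\lesssim m^{2+\varepsilon}$.

### C. Greedy Vectors

Fix $\alpha$ and an ordering, and let $\mathcal P^i$ be the coarsest optimal partition of the first $i$ elements. It suffices to find all the $\mathcal P^i$, which we do by bisection on $i$.

Suppose $\mathcal P^i$ and $\mathcal P^j$ are known, and let $i<l<j$. By Lemma II.1, their common blocks belong to $\mathcal P^l$. The other blocks of $\mathcal P^i$ can be treated as single elements. So $\mathcal P^l$ is found from an instance consisting of these blocks and the elements $i+1,\dots,l$.

Only $m$ distinct blocks occur in the whole sequence, and each disappears at most once. The instances on one level of the bisection thus have total size at most $2m$. This proves Theorem III.3. ∎

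## Appendix B: Proof of Lemma A.1

### A. Closures

For a nonempty set $Y$ and a vector $w$, let $\mathrm{cl}_w(Y)$ be the largest minimizer of $h(Z)-w(Z)$ over $Y\subseteq Z\subseteq U$. It is found by one SFM.

By submodularity, it increases with $Y$ and $w$, and it contains every $w$-strong set that it meets. For a constant penalty $\pi>0$, nonnegativity of $h$ gives
$$|\mathrm{cl}_{-\pi}(Y)\setminus Y|\le h(Y)/\pi. \tag{4}$$

The procedure $\mathrm{Finish}(Y_1,\dots,Y_l)$ treats the sets in turn. It takes the closure of $Y_i$ within the union of $Y_i$ and the elements not yet covered. It uses $w=\sigma\omega$ on the uncovered elements and $w=0$ elsewhere.

The resulting sets have total value at most $\sum_ih(Y_i)+\sigma N$. The first of them to meet a target contains it. By (3), overlapping output sets can always be merged without raising the total value.

Let $p=N^{\varepsilon/2}$ for the initial $N$, and keep this value throughout the recursion. It is unrelated to the $p$ of Appendix A. If $N\le pk$, there are at most $p$ roots, and we apply Finish to their singletons.

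From now on $N>pk$. Delete the elements of weight above $\Lambda k$, since they lie in no target.

### B. Growing a Target

Let $\beta=200L\Lambda$. The *scales* are the numbers $s=2^i\beta\sigma$, $i\ge0$, up to the first one that is at least $M_0$. There are fewer than $L$ of them.

For rounds $i=1,\dots,J$, where $J=\Theta(L^2)$, draw independently
$$\theta_i(v)=\min\big\{2^{e}\omega(v),\ \max\{\omega(v),k\}\big\},\qquad \Pr[e\ge j]=2^{-j}\quad(j=0,1,\dots).$$
Put $\xi=\sum_i\theta_i$. Then $\omega(v)\le\xi(v)\lesssim k$. By the Chernoff bound, with high probability $\xi(U)\lesssim N$, and $\xi(S)\lesssim k$ for a fixed target $S$.

The following objects appear only in the analysis. Fix a target $S$ and a root $t\in S$. For $t\in A\subseteq S$, define
$$F_s(A)=\min_{A\subseteq X\subseteq S}\Big(h(X)+\frac s\beta|X|\Big),\qquad G=\sum_sF_s/s .$$
The sum runs over all scales and over twice the largest scale. Each $F_s$ is nondecreasing and submodular.

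Since $S$ is strong, $F_s(S)-F_s(A)\le(\sigma+s/\beta)\,\omega(S\setminus A)$. Therefore
$$G(S)-G(A)\le\frac{\omega(S\setminus A)}{100\Lambda}\le k. \tag{5}$$
Write $G(v|A)=G(A+v)-G(A)$, and set
$$A^0=\{t\},\qquad A^i=A^{i-1}\cup\{v\in S: G(v|A^{i-1})\le\theta_i(v)\}.$$

**Lemma B.1.** *With high probability, $A^J=S$.*

*Proof.* Let $A=A^{i-1}$, and expose $\theta_i$ on $S\setminus A$ one element at a time. Call $v$ *stuck* if $G(v|A)>\omega(v)$ and its marginal, given the elements added so far, still exceeds $G(v|A)/2$. This event is determined before $\theta_i(v)$ is exposed.

A stuck element is added with probability at least $\omega(v)/(2G(v|A))$. So it raises $G$ by at least $\omega(v)/4$ in expectation. By (5), the expected weight of the stuck elements is at most $\omega(S\setminus A)/25$.

Every other element is added or has its marginal halved. Consequently, the potential
$$\sum_{v\in S\setminus A}\omega(v)\Big(1+\big\lceil\log_2\max\{1,G(v|A)/\omega(v)\}\big\rceil\Big)$$
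shrinks in expectation by a factor $1-\Omega(1/L)$ per round. It is at least $1$ unless $A=S$. ∎

**Lemma B.2.** *Let $A=A^{i-1}$, let $s$ be a scale, put $\pi=s/\beta$, and let $X$ attain $F_s(A)$.*

*(a) If $Y\supseteq A$, then $X\subseteq\mathrm{cl}_{-\pi}(Y)$.*

*(b) For the function $h'(Z)=h(Z)+\pi(|Z|-1)$, the set $X$ is $s\xi\mathbf 1_A$-strong.*

*(c) For each $v\in A^i$, there is a set $X'\supseteq A+v$ with $h(X')\le sk$ and $|X'\setminus X|\le2\beta\xi(v)$.*

*Proof.* We use the bound $h(S)+2\pi|S|\le(\sigma+2\pi)\Lambda k\le sk$.

(a) The intersection of $X$ with the closure contains $A$, so its penalized value is at least that of $X$. By submodularity, adding $X$ to the closure does not increase its penalized value.

(b) Let $\emptyset\ne Y\subseteq X$. If $t\notin Y$, then $h'(X)-h'(Y)\le sk\le s\xi(t)$.

If $t\in Y$, add the elements of $A\setminus Y$ to $A\cap Y$ in the order in which they entered $A$. Submodularity gives $G(A)-G(A\cap Y)\le\xi(A\setminus Y)$. Hence
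$$h'(X)-h'(Y)\le F_s(A)-F_s(A\cap Y)\le s\,\xi(A\setminus Y).$$

(c) Let $X'$ attain $F_{2s}(A+v)$, so that $h(X')\le sk$. Put $u(Z)=h(Z)+2\pi|Z|$. The optimality of $X$ and submodularity give
$$\pi|X'\setminus X|\le u(X\cup X')-u(X)\le u(X')-u(X\cap X')\le F_{2s}(A+v)-F_{2s}(A)\le2s\,\xi(v).\ ∎$$

### C. Routing Pieces

Fix a scale $s$ and a number $z\ge k$. Suppose we have a list of $\lesssim N/z$ sets, called *pieces*. Each piece $Q$ has $|Q|\le z$ and $h(Q)\le sz$. Let $j_v$ be $2\beta\xi(v)$ rounded up to a power of two. Then $j_v\lesssim z$ and $\sum_vj_v\lesssim N$.

**Lemma B.3.** *With $\lesssim pN^2$ evaluations, the pieces can be divided into two kinds.*

*(a) The* light *pieces form groups. Each group has a set of $\xi$-weight at most $N/p$, and these weights sum to $\lesssim N$. For each piece $Q$ of the group, its set contains every $v$ that admits $Z\supseteq Q+v$ with $h(Z)\le2sz$ and $|Z\setminus Q|\le j_v$.*

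*(b) Every other piece $Q$ has a* connector *$Y_Q\supseteq Q$, with $h(Y_Q)\lesssim sz$ and $|Y_Q|\lesssim z$. The connector contains one of $\lesssim p$ elements, called* centers.

*Proof.* We maintain connectors of size $\lesssim z$ and value at most $\Delta$. Initially there is one arbitrary center, $Y_Q$ is $Q$ together with that center, and $\Delta=sz+2M_0$. While $\Delta\ge16Lsz$, we perform the following iteration.

*Near elements.* Put $D=\Delta/(8L)\ge2sz$. Call $v$ *near* $Q$ if some witness $Z\supseteq Q+v$ satisfies
$$h(Z)+(D/j_v)|Z\setminus Q|\le2D .$$
Let $\Gamma(Q)$ be the set of elements near $Q$. It contains $Q$ and all the elements required in (a). Every witness has size $\lesssim z$.

*Grouping.* Choose a remaining piece as a seed. Repeatedly add all remaining pieces whose $\Gamma$ meets the current union of $\Gamma$'s. Stop just after the first addition that at most doubles the $\xi$-weight of this union. Remove the resulting group, take this union as its set, and repeat.

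The unions before the last additions are pairwise disjoint. So the group sets have total weight at most $2\xi(U)$. Groups of weight at most $N/p$ are declared light and leave the process.

There are $\lesssim p$ other groups. Each takes an element of its seed as its center. Every piece is joined to its seed by a chain of at most $2L$ witnesses, in which consecutive ones meet. By (3), their union is a connector of value at most $4LD=\Delta/2$ and size $\lesssim z$. We halve $\Delta$. There are $O(L)$ iterations.

*Computing the near elements.* Fix one center and one value $j$ of $j_v$. For a set $I$ of pieces with this center, let $Y_I$ be the union of their connectors. For a set $E$ of elements with $j_v=j$, put $w_E=3D\mathbf 1_E-D/j$. By (3), $h(Y_I)\le8LD|I|$. Arguing as for (4),
$$|\mathrm{cl}_{w_E}(Y_I)|\lesssim|I|z+|E|j,\qquad|\mathrm{cl}_{w_E}(Q)\setminus Q|\le4|E|j .$$
These closures shrink with $I$ and $E$, so each can be computed inside the closure for larger sets.

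Split both lists dyadically, with $|I|\le\lceil y/z\rceil$ and $|E|\le\lceil y/j\rceil$. The parameter $y$ starts at a value $\lesssim N$ and is halved until it reaches $z$. At level $y$ there are $\lesssim(N/y)^2$ problems, each on $\lesssim y$ elements. They cost $\lesssim N^2$ evaluations in total.

At $y=z$, replace each connector by its piece $Q$, and continue splitting $E$ down to singletons. Now a level has $\lesssim(N/z)(N/y)$ problems, each on $\lesssim y$ free elements. Since $y\le z$, it again costs $\lesssim N^2$.

Finally, if $v\notin Q$ is near $Q$, the reward $3D$ forces $v$ into $\mathrm{cl}_{w_{\{v\}}}(Q)$. This closure is then a witness. Summing over centers, values of $j$ and iterations proves the cost bound. ∎

### D. The Algorithm

A *batch* consists of a set $T_c$ of roots and a set $A_c\supseteq T_c$. We maintain $\lesssim p$ batches with disjoint root sets, each satisfying $\xi(A_c)\lesssim N/p$. Initially, divide $T$ into such batches with $A_c=T_c$. A factor $P\lesssim1$ is fixed below.

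Each of the $J$ rounds starts with $U_c=\mathrm{cl}_{-s/\beta}(A_c)$ at the largest scale $s$. It then performs the following steps at each scale, in decreasing order.

1. For each batch, call Cover on $U_c$, with roots $T_c$ and
$$h'=h+\tfrac s\beta(|\cdot|-1),\qquad\omega'=1+P\xi\mathbf 1_{A_c},\qquad\sigma'=s/P,\qquad k'=Pk .$$
Choose $\Lambda'\lesssim1$ to dominate the high-probability bound on $2\xi(S)/k$. The returned sets that meet $T_c$ are the pieces of the batch. A piece *owns* the roots of $T_c$ that it contains. Drop all unowned roots.

2. For each piece $Q$, let $z(Q)$ be the least number $2^ik$, $i\ge0$, with $|Q|\le z(Q)$ and $h(Q)\le s\,z(Q)$. For each $z$, apply Lemma B.3 to the pieces of all batches with $z(Q)=z$. Set the light groups aside, together with the roots they own.

3. If $s$ is not the smallest scale, keep in $T_c$ only the roots owned by its remaining pieces. For each center, let $Y$ be the union of the connectors of this batch at that center. The new $U_c$ is the union of the sets $\mathrm{cl}_{-s/(2\beta)}(Y)$.

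4. If $s$ is the smallest scale, record the union of the connectors at each center. Retire the roots owned by these pieces.

At the end of the round, pack the light groups into new batches. A new batch takes the roots of its groups as $T_c$, and the union of their sets as $A_c$. Lemma B.3(a) preserves the bounds on the batches.

After round $J$, call Cover on each $A_c$, with roots $T_c$ and the original $h,\omega,\sigma,k,\Lambda$. Apply Finish to the recorded sets. Return the outputs of these final calls and of Finish, merging those that overlap.

### E. Analysis

**Coverage.** Fix $S$ and $t$ as above. We show that, unless $t$ has been retired, it begins round $i$ in a batch with $A^{i-1}\subseteq A_c$. This holds for $i=1$.

Consider a scale $s$ that $t$ reaches, and let $X$ attain $F_s(A^{i-1})$. Lemma B.2(a) gives $X\subseteq U_c$. At the first scale this uses $A^{i-1}\subseteq A_c$. At later scales it uses the fact that the previous piece owning $t$ contained $A^{i-1}$.

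By Lemma B.2(b), and since $\omega'(X)\le2P\xi(S)$, the set $X$ is a target of the recursive call. It does not depend on the randomness of that call. So, with high probability, a piece $Q\supseteq X$ owns $t$.

Suppose $Q$ is light. For $v\in A^i$, take $X'$ from Lemma B.2(c). Then
$$h(Q\cup X')\le2s\,z(Q),\qquad |X'\setminus Q|\le j_v .$$
The set of its group therefore contains $A^i$, as required.

If no piece owning $t$ is light during the round, then $t$ lies in a recorded set, and Finish covers $S$. If $t$ is never retired, Lemma B.1 gives $S\subseteq A_c$ at the end, and the final recursive call covers $S$.

**Sizes and total value.** Assume $|U_c|\le P\xi(A_c)$. The call in Step 1 then has total weight $N'\le2P\xi(A_c)$. Its output has $h'$-value $\lesssim\sigma'N'\le2s\,\xi(A_c)$.

The batch has at most $\xi(A_c)/k$ pieces, and $h'$ includes the size penalty. Hence
$$\sum_{Q\text{ in batch }c}z(Q)\lesssim\xi(A_c), \tag{6}$$
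with a factor independent of $P$. Summing over the batches verifies the hypothesis of Lemma B.3.

By (3), (4) and (6), the next $U_c$ has size $\lesssim\xi(A_c)$, again independently of $P$. The first $U_c$ has size at most $(1+\beta)|A_c|$. So a suitable $P\lesssim1$ maintains the assumption.

At the smallest scale, $s=\beta\sigma$. By (6), the recorded sets therefore have total value $\lesssim\sigma N$. The final recursive calls have total weight $\lesssim N$. The whole output thus has value $\lesssim\sigma N$.

**Depth and cost.** Every recursive call has
$$N'\lesssim N/p,\qquad N'/k'\lesssim N/(pk).$$
For a fixed recursion depth, the powers of $L$ can be chosen without circularity. First choose $\Lambda$ from the top down, which does not involve $P$. Then choose $P$ and the factor in the value bound from the bottom up. None of these depends on $p$. Over a fixed depth, $N$ and $M_0/\sigma$ grow only by powers of $L$, so all the logarithms used stay below $L$.

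If $\sqrt p$ does not exceed these powers of $L$, then the initial $N$ is $\lesssim1$, and Finish on the roots already meets the claimed cost. Otherwise, $N/k$ falls by a factor $\sqrt p$ in each call, and the depth is at most $\lceil4/\varepsilon\rceil$.

Outside its recursive calls, the algorithm computes $\lesssim p^2$ closures and applies Lemma B.3 $\lesssim1$ times. This costs $\lesssim p^2N^2$ evaluations. It makes $\lesssim p$ recursive calls, each of weight $\lesssim N/p$. Induction on the depth gives total cost $\lesssim p^2N^2=N^{2+\varepsilon}$. ∎
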